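\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\begin{document}
\title{Virtual Solvability of Approximately Monomial Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taketa proved that monomial groups are solvable. K\"onig extended this to groups in which every irreducible character has a multiple induced from a solvable section. We show that these theorems are stable, with bounds of the optimal shape. Suppose only that each irreducible character of $G$ accounts for a proportion at least $\varepsilon$ of the degree of some character induced from a solvable section. Then the solvable radical has index at most $\varepsilon^{-C\log d}$, where $C$ is absolute and $d\ge5$ bounds the degrees of the alternating composition factors. Conversely, index at most $\varepsilon^{-1}$ implies the hypothesis, and the factor $\log d$ is necessary. This also gives upper and lower bounds for the size of the induction formulas that reduce Artin $L$-functions to the solvable case.
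\end{abstract}
\tableofcontents

\section{Introduction}
All groups in this paper are finite. We write $R(G)$ for the solvable radical of $G$ and $G^\infty$ for the last term of its derived series.

By Taketa's theorem, $G$ is solvable if all its irreducible characters are induced from linear ones. Dornhoff \cite{Do} and Isaacs \cite{Is} showed that one may allow any inducing pair $(U,\varphi)$ with $U\le G$, $\varphi\in\Irr(U)$ and $U/\ker\varphi$ solvable. We call these \emph{solvable pairs}. K\"onig \cite{Ko} proved that it is enough for a multiple of each $\chi\in\Irr(G)$ to be induced from a solvable pair; he calls such groups QSI. Le, Moori and Tong-Viet \cite{LMT} then obtained solvability whenever each nonlinear $\chi$ has a multiple induced from a proper subgroup.

In all these theorems, the induced character has no constituent other than $\chi$. We drop this requirement.

\begin{defi}[\textbf{Share}]
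The \emph{share} of $\chi\in\Irr(G)$ in a character $\Theta$ is
\[\sh(\chi,\Theta)=\frac{(\Theta,\chi)\,\chi(1)}{\Theta(1)}.\]
The share of a subset of $\Irr(G)$ is the sum of the shares of its members. Let $\mu(\chi)$ be the maximum of $\sh(\chi,\varphi^G)$ over all solvable pairs $(U,\varphi)$, and let $\mu(G)=\min_\chi\mu(\chi)$.
\end{defi}

K\"onig's theorem says that $\mu(G)=1$ if and only if $G=R(G)$. Our main result relates $\mu(G)$ to $|G:R(G)|$ for every group.

\begin{satz}\label{main}
There is an absolute constant $c>0$ with the following property. Let $N=|G:R(G)|$, and let $d\ge5$ be an integer such that $G$ has no composition factor $A_n$ with $n>d$. Then
\[N^{-1}\le\mu(G)\le N^{-c/\log d}.\]
Moreover $\mu(S_d)\ge(2e)^{-d}$, so the upper bound is best possible apart from the value of $c$.
\end{satz}

\begin{kor}
If $\mu(G)\ge e^{-t}$, then $\log|G:R(G)|\le Ct\log(t+2)$ for an absolute constant $C$. There is an absolute $t_0>0$ such that $G$ is solvable if $t<t_0$.
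\end{kor}
\begin{proof}
Let $G$ be nonsolvable and choose $d$ minimal. Then $N\ge d!/2$, so the inequality $c\log N\le t\log d$ gives $5\le d=O(t)$. Both assertions follow.
\end{proof}

In particular, if every irreducible character makes up one percent of some monomial character, then $G$ has a solvable normal subgroup of bounded index. Even this qualitative statement appears to be new.

K\"onig's motivation came from Artin $L$-functions. An identity $\chi=\sum a_i\varphi_i^G$ with $a_i\in\mathbb Q$ expresses a power of $L(s,\chi)$ through the functions $L(s,\varphi_i)$. His theorem shows that, for nonsolvable $G$, such a reduction to solvable Galois groups cannot always avoid denominators. (Proofs of Artin's holomorphy conjecture have recently been announced, see \cite{Ar}. They play no role here.) Theorem \ref{main} tells us how much cancellation the reduction requires. Call $\sum|a_i|\varphi_i^G(1)/\chi(1)$ the \emph{cost} of the identity.

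\begin{kor}
Every $\chi\in\Irr(G)$ has an expression in terms of solvable pairs of cost at most $2N$. For some $\chi$, every such expression has cost at least $N^{c/\log d}$.
\end{kor}
\begin{proof}
Taking the inner product with $\chi$ shows that the cost is at least $1/\mu(\chi)$. For the upper bound, Artin's induction formula for $\bar G=G/R(G)$ reads
\[1=\sum_{A\le B}\text{\rm M\"ob}(|B:A|)\,\frac{|A|}{N}\,1_A^{\bar G},\]
where $B$ runs over the cyclic subgroups. A cyclic group has at most twice as many subgroups as generators, so there are at most $2N$ terms. Multiply by $\chi$. The preimage of each $A$ is solvable, and each term has cost at most $1$.
\end{proof}

The proofs in \cite{Ko,LMT} rest on the fact that an induced character vanishes off the conjugates of the inducing subgroup. This no longer forces $\chi$ to vanish when other constituents are present. Indeed, the main test characters of \cite{Ko} are nearly monomial: the character of degree $n-1$ of $A_n$ has $\mu(\chi)\ge1-1/n$, and the Steinberg character has $\mu(\chi)\to1$ for fixed rank and $q\to\infty$. We follow K\"onig in reducing to simple groups and using their classification, but we need different characters and a reduction that multiplies the gains from the simple factors. The result of \cite{LMT} is used for finitely many simple groups, and we do not compute $c$.

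\section{Reduction to the simple groups}
The share in a sum of characters is a weighted average of the shares in the summands. We use this without further comment.

\begin{lemma}\label{basic}
Let $U,H\le G$, $\varphi\in\Irr(U)$, $\chi\in\Irr(G)$ and $\mathcal X\subseteq\Irr(G)$.
\begin{enumerate}
\item If $(U,\varphi)$ is a solvable pair, then $(\varphi^G)_H$ is a sum of characters induced from solvable pairs of $H$.
\item If $U_0\le U$, then $\sh(\mathcal X,\varphi^G)\le|U:U_0|\sh(\mathcal X,\varphi_0^G)$ for some irreducible constituent $\varphi_0$ of $\varphi_{U_0}$.
\item $|G:H|^{-1}\mu(H)\le\mu(G)\le|G:H|\,\mu(H)$.
\item If $H\trianglelefteq G$, then $\mu(G)\le\mu(G/H)$.
\item $\sh(\chi,\varphi^G)\le\frac{\chi(1)}{|G|}\sum_{u\in U}|\chi(u)|\le\chi(1)^2/|G:U|$.
\item If $\chi$ occurs in the permutation character on a set $\Omega$ and $U\le H$, then $\sh(\chi,\varphi^G)\le\chi(1)\,|\Omega/H|/|G:H|$.
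\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Mackey's formula, and (2) holds because $\varphi$ occurs in $(\varphi_{U_0})^U$.

For (3), let $\chi$ lie over $\xi\in\Irr(H)$, so that $\xi(1)\le\chi(1)\le|G:H|\xi(1)$. Inducing gives $\mu(\chi)\ge\mu(\xi)/|G:H|$. Restricting and using (1) gives $\mu(\xi)\ge\mu(\chi)/|G:H|$.

For (4), the part of $\varphi^G$ that is trivial on $H$ is either zero, or is induced from $\varphi$ regarded as a character of $UH/H$.

Part (5) follows from Frobenius reciprocity and $|\varphi(u)|\le\varphi(1)$. For (6), let $\pi$ be the permutation character. Then
\[|U|\,(\chi_U,\varphi)\le|U|\,(\pi_U,\varphi)\le\varphi(1)\sum_{h\in H}\pi(h)=\varphi(1)\,|H|\,|\Omega/H|.\qedhere\]
\end{proof}

Part (3) with $H=R(G)$ gives the lower bound in Theorem \ref{main}.

A solvable pair in a direct product can give rise to nonsolvable pairs in the factors, because of diagonal subgroups. We therefore need an estimate for simple groups that applies to all pairs. Let $n_0$ be a large absolute constant. To a nonabelian simple group $S$ we attach a number $w(S)$ and a function $\ell_S$ on nonabelian simple groups.
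\begin{itemize}
\item If $S=A_n$ with $n\ge n_0$, let $w(S)=3n$. Let $\ell_S(A_b)=b$, and let $\ell_S$ vanish on all other simple groups.
\item Otherwise, let $w(S)=\log|S|$ and $\ell_S(F)=\log|F|$.
\end{itemize}
Extend $\ell_S$ to all groups by summing over the nonabelian composition factors. Then $\ell_S(H)\le w(S)$ for every $H\le S$. In the first case this follows from the bounds $|A_b|_2\ge2^{b/3}$ and $|A_n|_2\le2^n$ for the $2$-parts.

\begin{prop}\label{simple}
There is an absolute constant $0<c_0\le1$ such that every nonabelian simple group $S$ has a nonempty $\Aut(S)$-invariant set $\mathcal X\subseteq\Irr(S)$ with
\[\sh(\mathcal X,\psi^S)\le\exp\bigl(-c_0w(S)+2\ell_S(H/\ker\psi)\bigr)\]
for all $H\le S$ and $\psi\in\Irr(H)$.
\end{prop}

This is proved in the remaining sections.

\begin{proof}[Deduction of the upper bound in Theorem \ref{main}]
By Lemma \ref{basic}(4) we may assume $R(G)=1$. Let $P=P_1\times\dots\times P_m$ be the socle, with the $P_i$ simple. Write $w_i,\ell_i,\mathcal X_i$ for the data attached to $P_i$, with the same choice for isomorphic factors. Then $\mathcal X=\prod\mathcal X_i$ is $G$-invariant. Take $\chi\in\Irr(G)$ over a member of $\mathcal X$. By Lemma \ref{basic}(1), there is a solvable pair $(U,\varphi)$ of $P$ with $\mu(\chi)\le\sh(\mathcal X,\varphi^P)$.

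For $I\subseteq\{1,\dots,m\}$, put $P_I=\prod_{i\in I}P_i$ and $U_I=U\cap P_I$. Let $\pi_i:U\to P_i$ be the projection. For $i\in I$ put $H_i=\pi_i(U_I)$ and $K_i=(U\cap P_i)^\infty$. The restriction of $\varphi^P$ to $P_I$ is a multiple of $(\varphi_{U_I})^{P_I}$. The group $\prod_I K_i$ is normal in $\prod_I H_i$ and lies in $\ker\varphi$. Inducing through $\prod_I H_i$ and applying Proposition \ref{simple} in each factor, we get
\begin{equation}\label{prod}
\log\mu(\chi)\le\sum_{i\in I}\bigl(-c_0w_i+2\ell_i(H_i/K_i)\bigr).
\end{equation}

We now choose $I$ at random, including each index independently with probability $\beta=c_0/4$. Fix a chief series of $U$. Say that a nonabelian factor $F$ of this series \emph{belongs} to $A\trianglelefteq U$ if $A$ acts nontrivially on $F$. The nonabelian composition factors of $A$ are exactly those of the chief factors belonging to it. Since $U/C_U(F)$ has a unique minimal normal subgroup, and this is nonabelian, $F$ belongs to $A\cap B$ if and only if it belongs to both $A$ and $B$.

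Let $J(F)$ be the set of $j$ such that $F$ does not belong to $\ker\pi_j$. Then $F$ belongs to $U_I$ if and only if $J(F)\subseteq I$. The group $H_i/K_i$ has the same nonabelian composition factors as $U_I/U_{I\setminus\{i\}}U_{\{i\}}$. So $F$ contributes to it only if $i\in J(F)\subseteq I$ and $J(F)\ne\{i\}$. Given $i\in I$, this has probability at most $\beta$. Moreover
\[\sum_{F:\,i\in J(F)}\ell_i(F)=\ell_i(\pi_i(U))\le w_i.\]
Taking expectations in \eqref{prod} therefore gives
\[\log\mu(\chi)\le\beta(-c_0+2\beta)\sum w_i=-\frac{c_0^2}{8}\sum w_i.\]

Finally, $G$ induces a permutation group of order at most $d^m$ on the factors $P_i$, by \cite[Corollary 1.5]{Mar}. The kernel embeds in $\prod\Aut(P_i)$, and $|\Aut(P_i)|\le|P_i|^2$. Since $w_i\ge1$ and $\log|P_i|\le w_i\log d$, we obtain $\log N\le3\log d\sum w_i$. Thus $c=c_0^2/24$ will do.
\end{proof}

\section{Proof for the alternating groups}
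We begin with the last assertion of Theorem \ref{main}.

\begin{lemma}
$\mu(S_n)\ge(2e)^{-n}$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a partition of $n$. After twisting by the sign, we may assume that its first row, of length $a$, is at least as long as its first column. Delete this row to obtain $\nu$. Let $(U,\varphi)$ be an optimal pair for $\chi^\nu$, and consider $(S_a\times U,1\times\varphi)$. The hooks in the first row have length at most $2a$. So Pieri's rule and the hook formula give
\[\frac{\mu(\chi^\lambda)}{\mu(\chi^\nu)}\ge\frac{\chi^\lambda(1)}{\binom na\chi^\nu(1)}\ge\frac{a!}{(2a)^a}\ge(2e)^{-a}.\]
The lemma follows by induction.
\end{proof}

From now on $n$ is large, and all terms $o(n)$ are uniform. Put $k=\lfloor e^{-7}\sqrt n\rfloor$ and $L=\lceil n/k\rceil$, so that $L/k\ge e^{14}$. Let $\lambda$ be the partition of $n$ into $k$ parts equal to $L$ or $L-1$, and let $\chi=\chi^\lambda$. The hooks of the $k\times(L-1)$ rectangle give
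\begin{equation}\label{hook}
\frac{n!}{\chi(1)}\ge(L-1)!^{\,k}\prod_{i=0}^{k-1}\binom{L-1+i}{i}\ge(L/e)^n\,e^{7k^2-o(n)},
\end{equation}
since the $i$-th binomial coefficient is at least $(L/k)^i$.

Call a set of points \emph{large} if its size is at least $L/2$. A family of disjoint large sets has at most $2k$ members, and $(2k)!=e^{o(n)}$.

For $H\le\Sym(\Delta)$, let $Z(H)=\sum_{h\in H}k^{\mathrm{cyc}(h)}$, where $\mathrm{cyc}(h)$ is the number of cycles of $h$ on $\Delta$. This is $|H|$ times the number of orbits of $H$ on $k$-colourings of $\Delta$. Hence $Z(H_0)\le Z(H)\le|H:H_0|Z(H_0)$ for $H_0\le H$.

\begin{lemma}\label{colour}
Let $|\Delta|\le n$, and suppose that $H\le\Sym(\Delta)$ contains $\Alt(B)$ for no large set $B$. Then $Z(H)\le e^{o(n)}(L/e)^{|\Delta|}$.
\end{lemma}
\begin{proof}
On each nontrivial orbit choose a system of minimal blocks of size at least $2$, allowing the whole orbit as a block. Passing to a normal subgroup of index at most $(2k)!$, we may assume that $H$ stabilizes each large block $B$. It induces on $B$ a normal subgroup of a primitive group. By Praeger and Saxl \cite{PS}, this either contains $\Alt(B)$ or has order at most $4^{|B|}$. In the latter case call $B$ \emph{thin}.

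Let $K\trianglelefteq H$ consist of the elements that stabilize all blocks and fix the thin blocks pointwise. On each large block, $K$ is trivial or induces at least the alternating group. On the union of the blocks of the second kind, $K^\infty$ induces a subdirect product of alternating groups, hence a direct product of diagonal subgroups.

No diagonal involves just one block $B$. Otherwise $H$ would contain $\Alt(B)$, since this group is not a section of the symmetric group on a block that is not large. Each diagonal identifies its blocks by unique equivariant bijections, and the classes of identified points have size between $2$ and $2k$.

These classes, together with the blocks that are not large, form an $H$-invariant partition $\mathcal P$ of a subset $\Delta_1$. Its parts have sizes $b$ with $2\le b<L/2$. The kernel of $H$ on $\Delta_1$ acts faithfully on the union of the thin blocks. Therefore
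\[Z(H)\le(4k)^{|\Delta\setminus\Delta_1|}\,Z(\Aut\mathcal P),\]
and $4k\le L/e$.

The group $\Aut\mathcal P$ is a product of groups $S_b\wr S_m$. With $x=\binom{k+b-1}{b}\ge k^2/2$, we have
\[Z(S_b\wr S_m)=b!^{\,m}\,x(x+1)\cdots(x+m-1)\le\Bigl((k+b/2)\,(3n/k^2)^{1/b}\Bigr)^{bm}.\]
The expression in brackets is at most $3\sqrt n$ if $b\le k$, and at most $(1+o(1))(k+L/4)$ if $b>k$. Both are less than $L/e$.
\end{proof}

\begin{lemma}\label{kostka}
Let $L/2\le m_1,\dots,m_t\le L$, and let $\kappa\subseteq\lambda$ be a partition of $\sum m_j$. The number $K_\kappa$ of semistandard tableaux of shape $\kappa$ and content $(m_j)$ satisfies
\[K_\kappa\prod_jm_j!\le e^{5k^2+o(n)}(L/e)^{\sum m_j}.\]
\end{lemma}
\begin{proof}
We have $t\le2k$ and $tL/2\le n$. Put $D=\sum(L-m_j)$. Since $(m_j/L)^{m_j}\le e^{-(L-m_j)/2}$, Stirling's formula gives
\[\prod m_j!\le e^{-D/2+o(n)}(L/e)^{\sum m_j}.\]
A tableau is determined by the numbers $a_{ij}$ of entries $j$ in row $i$, for $i<j$. As the rows of $\kappa$ have length at most $L$,
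\[\sum_{i<j}(j-i)a_{ij}=\sum jm_j-\sum i\kappa_i\le\frac{Lt(t+1)}2-\frac{(Lt-D)^2}{2L}\le n+2kD.\]
Put $z=e^{-1/(4k)}$. Then $1-z^a\ge a/(8k)$ for $a\le2k$, and so
\[K_\kappa\le z^{-n-2kD}\prod_{a=1}^{2k}(1-z^a)^{-k}\le e^{D/2+o(n)}(4e)^{2k^2}.\]
Multiply the two estimates and use $(4e)^2<e^5$.
\end{proof}

\begin{lemma}
Proposition \ref{simple} holds for $S=A_n$, $n\ge n_0$.
\end{lemma}
\begin{proof}
The restriction $\theta$ of $\chi$ to $A_n$ is irreducible and $\Aut(A_n)$-invariant. For $H\le A_n$ and $\psi\in\Irr(H)$ we have $\sh(\theta,\psi^{A_n})=2\sh(\chi,\psi^{S_n})$.

Consider the maximal large sets $B$ with $\Alt(B)\le H$. They are disjoint and are permuted by $H$. Let $B_1,\dots,B_t$ be those with $\Alt(B_j)\le\ker\psi$, and put $m_j=|B_j|$. The others have total size $\Lambda\le\ell_S(H/\ker\psi)$. Let $\Delta$ be the set of points lying in no $B$.

Let $H_0\le H$ be the subgroup stabilizing every $B$, and let $H_1$ be its image in $\Sym(\Delta)$. Then $H_1$ satisfies the hypothesis of Lemma \ref{colour}. Indeed, if $\Alt(B')\le H_1$ with $B'$ large, then the preimage $J$ of $\Alt(B')$ in $H_0$ has $J^\infty=\Alt(B')\times\prod\Alt(B)$, contrary to the definition of $\Delta$.

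Put $Y=\prod\Sym(B)\times H_1$. Apply Lemma \ref{basic}(2) to $H_0$ and induce through $Y$. This gives
\[\sh(\chi,\psi^{S_n})\le e^{o(n)}\sh(\chi,\eta^{S_n})\]
for some $\eta=\prod\eta_B\times\eta_1\in\Irr(Y)$ that is trivial on each $\Alt(B_j)$. We may assume that $\eta$ occurs in $\chi_Y$. Then each $\eta_B$ is labelled by a partition $\nu_B\subseteq\lambda$. Since $m_j>k$, it follows that $\eta_{B_j}=1$ and $m_j\le L$.

Let $V=\mathbb C^k$, and let $V_\nu$ be the irreducible $GL(V)$-module labelled by $\nu$. By Schur--Weyl duality, $(\chi_Y,\eta)$ is the multiplicity of $V_\lambda$ in $\bigl(\bigotimes_j\Sym^{m_j}V\bigr)\otimes W$, where
\[W=\Hom_{H_1}(\eta_1,V^{\otimes\Delta})\otimes\bigotimes_{B\ne B_1,\dots,B_t}V_{\nu_B}.\]
The module $V_\lambda\otimes W^*$ has at most $\dim W$ irreducible summands. Hence $(\chi_Y,\eta)\le\dim W\cdot\max_{\kappa\subseteq\lambda}K_\kappa$. The hook-content formula and the definition of $Z$ give
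\[\frac{|B|!\,\dim V_{\nu_B}}{\eta_B(1)}\le(2L)^{|B|},\qquad\frac{|H_1|\dim\Hom_{H_1}(\eta_1,V^{\otimes\Delta})}{\eta_1(1)}\le Z(H_1).\]
By \eqref{hook} and Lemmas \ref{colour} and \ref{kostka},
\[\sh(\chi,\eta^{S_n})\le\frac{\chi(1)}{n!}\,\max_\kappa K_\kappa\prod_j m_j!\;(2L)^\Lambda\,Z(H_1)\le e^{-2k^2+o(n)}(2e)^\Lambda.\]
As $k^2\sim e^{-14}n$ and $2e<e^2$, we may take $\mathcal X=\{\theta\}$.
\end{proof}

\section{Proof for the sporadic and other small groups}
\begin{lemma}\label{suffices}
To complete the proof of Proposition \ref{simple}, it suffices to find $c_1>0$ such that $\mu(S)\le|S|^{-c_1}$ for all but finitely many simple groups $S$ of Lie type.
\end{lemma}
\begin{proof}
For these groups, let $\mathcal X$ be the $\Aut(S)$-orbit of a character attaining $\mu(S)$. It has at most $|\mathrm{Out}(S)|=O(\log|S|)$ members. So its share is at most $|S|^{-c_1/2}$ for every solvable pair, once $|S|$ is large.

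Finitely many simple groups remain, including the sporadic groups and the $A_n$ with $n<n_0$. By \cite[Theorem 1.4]{LMT}, each has a nonlinear $\Aut(S)$-invariant irreducible character $\theta$, no multiple of which is induced from a proper subgroup. Thus $\mu(\theta)<1$, and we take $\mathcal X=\{\theta\}$. For a suitable $c_0$, we now have $\sh(\mathcal X,\varphi^S)\le|S|^{-c_0}$ for all solvable pairs in all the groups under consideration.

To pass to arbitrary pairs by Lemma \ref{basic}(2), we need that any group $Y$ has a solvable subgroup of index at most the product of the orders of its nonabelian composition factors. Let $A$ be a minimal normal subgroup of $Y$, and choose such a subgroup $Y_1/A$ of $Y/A$ by induction. If $A$ is abelian, take $Y_1$. Otherwise take a minimal supplement $Y_2$ to $A$ in $Y_1$. It is solvable because $Y_2\cap A\le\Phi(Y_2)$, and $|Y_1:Y_2|\le|A|$.
\end{proof}

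\section{Proof for the classical groups of large dimension}
In this section $p$ is the defining characteristic, and implied constants are absolute. We recall the results that we need.

\begin{satz}\label{facts}
Let $M$ be a space of sufficiently large dimension $m$ over $\mathbb F_Q$. Suppose that it carries the zero form, a nondegenerate alternating or hermitian form, or a quadratic form with nondegenerate polarization. Let $\Iso(M)$ be its isometry group and $X=\Iso(M)^\infty$.
\begin{enumerate}
\item An irreducible subgroup of $\Iso(M)$ not containing $X$ has order at most $|\Iso(M)|^{1/2}Q^{O(m)}$, unless $M$ is symplectic, $p=2$, and the subgroup lies in an orthogonal group $O^\pm(M)$.
\item $H^1(X,M)=H^1(X,M^*)=0$, unless $M$ is symplectic and $p=2$.
\item $M$ is an irreducible $\mathbb F_pX$-module with endomorphism ring $\mathbb F_Q$. For $X=SL(M)$ it is not isomorphic to $M^*$.
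\end{enumerate}
\end{satz}

Part (1) follows from Aschbacher's theorem, the orders of the geometric subgroups \cite[Chapter 4]{KL}, and Liebeck's bound \cite{Li} for the remaining subgroups. For (2) see \cite{JP}. Part (3) is standard.

\begin{satz}[\textbf{Larsen--Tiep} \cite{LT}]\label{LT}
There is an absolute constant $0<\gamma\le1$ such that
\[|\chi(g)|\le\chi(1)^{1-\gamma\log|g^G|/\log|G|}\]
for all quasisimple groups $G$ of Lie type, all $\chi\in\Irr(G)$ and all $g\in G$.
\end{satz}

\subsection*{The linear groups}
Let $E=\mathbb F_q^n$. For subspaces $A,B$ of $E$, put
\[\Gamma(A,B)=\{g\in GL(E):(g-1)E\subseteq A,\ (g-1)B=0\}.\]
We call $\Gamma(A,B)\cap SL(E)$ a \emph{wide} subgroup if $\dim A>\dim B$.

\begin{lemma}\label{wide}
If $U\le GL(E)$ and $U^\infty$ contains no wide subgroup, then $|U|\le q^{n^2/2+O(n)}$.
\end{lemma}
\begin{proof}
Choose a composition series $(E_j)$ of the $U$-module $E$, with factors $M_j=E_j/E_{j-1}$ of dimension $m_j$. Let $\bar U$ be the image of $U$ in $\prod GL(M_j)$, and let $R$ be the kernel. Call $j$ \emph{full} if $m_j$ is large enough for Theorem \ref{facts} and $\bar U$ contains $SL(M_j)$, acting trivially on the other factors. We claim that
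\begin{equation}\label{levi}
\log_q|\bar U|\le\tfrac12\sum_jm_j^2+\tfrac12\sum_{j\text{ full}}m_j^2+O(n).
\end{equation}
If $m_j$ is small, or the projection to $GL(M_j)$ does not contain $SL(M_j)$, then this projection has order at most $q^{m_j^2/2+O(m_j)}$. Consider the common kernel of all such projections. On each other factor it is scalar or induces at least $SL(M_j)$. Apart from determinants and scalars, which contribute $q^{O(n)}$, it is therefore a product of diagonal subgroups of groups $PSL(M_j)$. A diagonal with only one factor comes from a full index. This proves \eqref{levi}.

Fix a full $j$, and write $M=M_j$, $m=m_j$. Let $\tilde K$ be the preimage of $SL(M)$ in $U$, and let $K=\tilde K^\infty\trianglelefteq U$. Being perfect, $K$ acts trivially on $E_{j-1}$ and on $E/E_j$. Thus $K\le R_j\rtimes SL(M)$, where $R_j$ is the unipotent radical of the stabilizer of $E_{j-1}\subset E_j$. The subgroup $Z=\Hom(E/E_j,E_{j-1})$ is central in this semidirect product, and
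\[R_j/Z=\Hom(M,E_{j-1})\oplus\Hom(E/E_j,M).\]
By Theorem \ref{facts}(3), the image of $K\cap R_j=K\cap R$ in $R_j/Z$ is $\Hom(M,I)\oplus\Hom(E/J,M)$ for some subspaces $I\subseteq E_{j-1}$ and $J\supseteq E_j$.

By Theorem \ref{facts}(2), there is a decomposition $E=E_{j-1}\oplus M\oplus C$ for which the block diagonal $SL(M)$ lies in $KZ$. Since $(KZ)'=K$, the group $K$ contains $SL(M)$ and the two block subgroups $\Hom(M,I)$ and $\Hom(E/J,M)$. These generate
\[\Gamma\bigl(I\oplus M,\ E_{j-1}\oplus(C\cap J)\bigr)\cap SL(E).\]
As this group is not wide, $\dim I+\dim E/J\le n-2m$.

Filter $R$ by block superdiagonals. The associated graded group $\mathfrak r$ is an $\mathbb F_p\bar U$-submodule of $\mathfrak n=\bigoplus_{a<b}\Hom(M_b,M_a)$. Because $[R,K]\le R\cap K$, the nontrivial $SL(M)$-composition factors of $\mathfrak r$ have total order at most $q^{m(n-2m)}$. Those of $\mathfrak n$ have total order $q^{m(n-m)}$. So those of $\mathfrak n/\mathfrak r$ have total order at least $q^{m^2}$.

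At most two of the groups $SL(M_j)$, with $j$ full, act nontrivially on any given $\bar U$-composition factor of $\mathfrak n$. Hence
\[\log_q|R|\le\tfrac12\Bigl(n^2-\sum_jm_j^2\Bigr)-\tfrac12\sum_{j\text{ full}}m_j^2.\]
Adding \eqref{levi} proves the lemma.
\end{proof}

\begin{lemma}\label{linear}
For large even $n$, we have $\mu(SL_n(q))\le q^{-\gamma n^2/16+O(n)}$.
\end{lemma}
\begin{proof}
Let $x\in GL_n(q)$ have an irreducible quadratic minimal polynomial. Let $\chi$ be the semisimple character of $GL_n(q)$ in the Lusztig series of $x$ (see \cite{GM}). Then
\[\chi(1)=|GL_n(q):GL_{n/2}(q^2)|_{p'}=q^{n^2/4+O(n)}.\]
No conjugate of $x$ lies in $GL_{n-1}(q)\times GL_1(q)$. So the unipotent radical of a hyperplane stabilizer has no nonzero fixed vector in $\chi$.

We show that a wide subgroup has none either. The argument is the familiar one from the theory of Gauss sums on $GL_n(q)$, cf.\ \cite{Mac}. Let $\rho$ afford a twist of $\chi$ by a linear character, and let $\tau$ be a nontrivial additive character of $\mathbb F_q$. If $Y$ is a singular matrix, then $uY=Y$ for all $u$ in the unipotent radical belonging to a hyperplane that contains $YE$. Averaging over these $u$ gives
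\[\sum_{g\in GL(E)}\tau(\tr gY)\,\rho(g)=0.\]
By Fourier inversion on matrices, the indicator function of $\Gamma(A,B)$ is a linear combination of the functions $\tau(\tr gY)$ with $YA\subseteq B$. If $\dim A>\dim B$, all these $Y$ are singular. Thus $\Gamma(A,B)$ has no fixed vector in any twist of $\chi$, and so $\Gamma(A,B)\cap SL(E)$ has none in $\chi$.

Now let $G=SL_n(q)$, and let $\theta$ be an irreducible constituent of $\chi_G$. Then $\theta(1)=q^{n^2/4+O(n)}$. If $\theta$ occurs in $\varphi^G$ for a solvable pair $(U,\varphi)$, then $U^\infty$ has a fixed vector in $\chi$. By Lemma \ref{wide}, $|U|\le q^{n^2/2+O(n)}$.

The group $G$ has $q^{O(n)}$ conjugacy classes, so at most $q^{n^2/4+O(n)}$ elements lie in classes of size at most $|G|^{1/4}$. On all other elements $|\theta|\le\theta(1)^{1-\gamma/4}$, by Theorem \ref{LT}. Lemma \ref{basic}(5) gives
\[\sh(\theta,\varphi^G)\le q^{-n^2/2+O(n)}\bigl(q^{n^2/4}+q^{n^2/2-\gamma n^2/16}\bigr).\qedhere\]
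\end{proof}

\subsection*{The other classical groups}
Let $G=\Iso(E)$ be one of $Sp_{2r}(q)$ with $q$ odd, $GU_{2r}(q)$ and $O^+_{2r}(q)$, where $r$ is large. Let $Q$ be the order of the field of scalars of $E$, so that $|G|=Q^{2r^2+O(r)}$. Put $k=\lfloor r/100\rfloor$.

Let $\Omega$ be the set of totally singular $r$-subspaces of $E$. The module $\mathbb C[\Omega]$ is the sum of $r+1$ distinct irreducible modules, the eigenspaces of the dual polar graph. By \cite[Theorem 9.4.3]{BCN}, their dimensions are
\[f_j=Q^j\genfrac{[}{]}{0pt}{}{r}{j}_Q\frac{1+Q^{r+\epsilon-2j}}{1+Q^{r+\epsilon-j}}\prod_{i=1}^j\frac{1+Q^{r+\epsilon-i}}{1+Q^{i-\epsilon}}\qquad(0\le j\le r),\]
where $\epsilon=1,\frac12,0$ in the three cases. For $1\le j\le k$ this gives $f_j/f_{j-1}=Q^{2r-4j+O(1)}$. Hence
\[f_0<f_1<\dots<f_k=Q^{2k(r-k)+O(r)}.\]

For a subspace $T$, let $\Gamma(T)$ be its pointwise stabilizer in $G$. Suppose that $\dim T<k$ and that $I=T\cap T^\perp$ is totally singular. Put $M=T^\perp/I$ and $X=\Iso(M)^\infty$. Then $\Gamma(T)=R\rtimes\Iso(M)$, where $R$ is a $p$-group, $R'$ is the kernel of its action on $T^\perp$, and $R/R'\cong\Hom(M,I)$. In this situation we call $RX$ a \emph{wide} subgroup of $G$.

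\begin{lemma}\label{polar}
\begin{enumerate}
\item The stabilizer of any subspace of $E$ has at most $(r+1)^2$ orbits on $\Omega$.
\item Some irreducible constituent $\chi$ of $\mathbb C[\Omega]$ has degree at most $f_k$ and has no nonzero vector fixed by a wide subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L,L'\in\Omega$ have the same intersection $D$ with a subspace $T$. The form maps both $L$ and $L'$ onto $(T/D)^*$, and the two maps agree on $D$. So there is an isomorphism $L\to L'$ that fixes $D$ pointwise and is compatible with these maps. Together with the identity on $T$, it defines an isometry $T+L\to T+L'$. By Witt's theorem, the $\Gamma(T)$-orbit of $L$ is therefore determined by $L\cap T$.

Under the isometries of $T$, a totally singular subspace $D\subseteq T$ is determined by $\dim D$ and $\dim(D\cap T^\perp)$. This proves (1).

Let $\mathcal F\subseteq\mathbb C[\Omega]$ be spanned by the indicator functions of the sets $\{L:L\supseteq D\}$, where $D$ is totally singular of dimension $k-1$. By summation, $\mathcal F$ also contains these functions for smaller $D$. By M\"obius inversion, it contains all $\Gamma(T)$-invariant functions when $\dim T<k$. Since $G$ has $k$ orbits on pairs $(D,L)$ with $\dim D=k-1$, the module $\mathcal F$ has at most $k$ irreducible constituents. We can therefore choose a constituent $\chi$ of $\mathbb C[\Omega]$ whose degree is one of $f_0,\dots,f_k$ and is not the degree of a constituent of $\mathcal F$.

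Let $RX\le\Gamma(T)$ be wide, and let $L\in\Omega$. Choose $u\in(L\cap T^\perp)\setminus I$ and complete it to a hyperbolic pair $u,v$ in $T^\perp$. Consider the isometries that rescale $u$ and $v$ and fix $\langle u,v\rangle^\perp$ pointwise. They lie in $\Gamma(T)$ and stabilize $L$. Their determinants and spinor norms show that, together with $RX$, they generate $\Gamma(T)$ in the symplectic and unitary cases. In the orthogonal case they generate the subgroup that preserves the two families in $\Omega$.

So every $RX$-invariant function lies in $\mathcal F+\sigma\mathcal F$, where $\sigma$ takes the values $\pm1$ on the two families in the orthogonal case, and $\sigma=1$ otherwise. The module $\sigma\mathcal F$ is a twist of $\mathcal F$ by a linear character. Hence $\chi$ does not occur in this sum, which proves (2).
\end{proof}

\begin{lemma}\label{forms}
$\mu(G)\le Q^{-k^2/2+O(r)}$.
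\end{lemma}
\begin{proof}
Take $\chi$ from Lemma \ref{polar}, and let $(U,\varphi)$ be a solvable pair.

\emph{Case 1: $|G:U|\ge Q^{5kr}$.} Lemma \ref{basic}(5) bounds the share by $Q^{-kr+O(r)}$.

\emph{Case 2: $U$ stabilizes a subspace $T$ with $k\le\dim T\le2r-k$.} Replacing $T$ by $T^\perp$ if necessary, assume $t=\dim T\le r$. We have $|G:\Gamma(T)|\ge Q^{2rt-t^2/2-O(r)}$; apply for instance \cite[Lemma 2.2]{LT} to a subspace of codimension $2$ in $T$. So the stabilizer of $T$ has index at least
\[Q^{2rt-3t^2/2-O(r)}\ge Q^{2rk-3k^2/2-O(r)}.\]
As $\chi(1)\le Q^{2rk-2k^2+O(r)}$, Lemmas \ref{basic}(6) and \ref{polar}(1) give the required bound.

\emph{Case 3: neither of the above holds.} Let $W$ be minimal among the $U$-invariant subspaces of dimension greater than $r$. Put $T=W^\perp$, $I=T\cap W$ and $M=W/I$. Then $\dim T<k$. Any proper invariant subspace $D$ of $W$ has dimension less than $k$. Minimality then gives $W\cap D^\perp=W$, that is, $D\subseteq I$. So $U$ is irreducible on $M$.

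The kernel of this action has order at most $Q^{4kr}$. Thus the induced group $U^M$ has order at least $Q^{2r^2-9kr-O(r)}$, which exceeds the bound in Theorem \ref{facts}(1).

We first arrange that $I$ is totally singular. If it is not, then $G$ is orthogonal, $p=2$, and the singular vectors of $I$ form a hyperplane $I_0$. The isometry group of $W/I_0$ is isomorphic to $Sp(M)$. Its subgroups $O^\pm(M)$ are the stabilizers of the hyperplanes $W'/I_0$ complementary to $I/I_0$. By minimality, $U$ stabilizes no such $W'$, so $U^M=Sp(M)$.

Choose one such $W'$ and replace $U$ by its stabilizer, which is irreducible on $W'/I_0$. By Lemma \ref{basic}(2), this costs a factor of at most $Q^{2r}$. If the new group falls under Case 1 or 2, we are done. Otherwise choose the new $W$ inside $W'$. Then $W+I_0=W'$, so $W\cap W^\perp\subseteq I_0$ is totally singular.

Now $U^M$ contains $X=\Iso(M)^\infty$. The normal subgroup $U\cap\Gamma(T)$ has index at most $Q^{k^2}$ in $U$, so $K=(U\cap\Gamma(T))^\infty$ still induces $X$. Write $\Gamma(T)=R\rtimes\Iso(M)$ as above. By Theorem \ref{facts}(3), the image of $K\cap R$ in $R/R'$ is $\Hom(M,I_1)$ for some $I_1\subseteq I$. Then $K$ acts on $W/I_1$ through $X$, and Theorem \ref{facts}(2) gives $W/I_1\cong I/I_1\oplus M$.

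On the other hand, $[W,K]$ is $U$-invariant of dimension greater than $r$, so it equals $W$. Hence $I_1=I$. Thus $(K\cap R)R'=R$, which forces $R\le K$. So $U^\infty$ contains the wide subgroup $RX$, and $\chi$ does not occur in $\varphi^G$.
\end{proof}

Now let $S$ be a simple classical group of dimension $n$ over $\mathbb F_q$. It contains, with index $q^{O(n)}$, the derived subgroup of one of the groups in Lemmas \ref{linear} and \ref{forms}. For $Sp_n(q)$ with $q$ even, take $\Omega^+_n(q)$. In the other cases take a subspace of codimension $1$ or $2$ that is hyperbolic (of even dimension in the linear case), and let its group act trivially on a complement (the orthogonal complement if there is a form).

By Lemma \ref{basic}(3), $\mu(S)\le q^{-c_2n^2+O(n)}$ for an absolute $c_2>0$. So the condition of Lemma \ref{suffices} holds once $n$ exceeds an absolute constant.

\section{Proof for the exceptional and other groups of bounded rank}
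Finitely many Lie types remain. It is therefore enough to prove the following.

\begin{lemma}
For each Lie type there is $c_1>0$ such that $\mu(S)\le|S|^{-c_1}$ for the simple groups $S$ of this type over all sufficiently large fields $\mathbb F_q$.
\end{lemma}
\begin{proof}
Implied constants now depend on the type. So does $\delta>0$, which may decrease during the proof. Write $S=G/Z(G)$ with $G$ of simply connected type, and let $G^*$ be the dual group. Define $h$ by the following tables.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}\hline
$S$&$h$\\\hline
$PSL_n$&$n$\\
$PSU_n$ ($n$ odd), $PSp_{2n}$&$2n$\\
$P\Omega_{2n+1}$, $P\Omega^-_{2n}$&$2n$\\
$PSU_n$ ($n$ even), $P\Omega^+_{2n}$&$2n-2$\\
${}^2B_2$&$4$\\\hline
\end{tabular}\qquad
\begin{tabular}{|l|c|}\hline
$S$&$h$\\\hline
$G_2$, ${}^2G_2$&$6$\\
$E_6$&$9$\\
${}^3D_4$, $F_4$, ${}^2F_4$&$12$\\
${}^2E_6$, $E_7$&$18$\\
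$E_8$&$30$\\\hline
\end{tabular}
\end{center}
The order formulas for the proper parabolic subgroups involve only powers of $q$ and cyclotomic values $\Phi_j(q)$ with $j<h$. Let $a$ be the least common multiple of these orders. Then $\gcd(a,\Phi_h(q))=O(1)$.

The group $G^*$ has a maximal torus whose order is divisible by a divisor of $\Phi_h(q)$ that is at least $q$; these are the tori used in \cite{Ko}. The torus needs only boundedly many generators, and $(G^*)'$ has bounded index in $G^*$. So there is a semisimple $x\in(G^*)'$ whose order $m$ divides $\Phi_h(q)$ and satisfies $m\ge q^\delta$. Take any $\chi$ in the Lusztig series of $x$. It is nontrivial, and it is trivial on $Z(G)$ by \cite[Lemma 4.4]{NT}.

A Galois automorphism that raises roots of unity to the $b$-th power maps the series of $x$ to that of $x^b$. The size of a set of mutually conjugate powers of $x$ is bounded by the order of the Weyl group. Since $\gcd(a,m)=O(1)$, the character $\chi$ has at least $q^\delta$ conjugates over $\mathbb Q(\zeta_a)$. If $\varphi$ has values in this field, they all have the same share in $\varphi^S$, and so
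\begin{equation}\label{galois}
\sh(\chi,\varphi^S)\le q^{-\delta}.
\end{equation}

Let $(U,\varphi)$ be a solvable pair, and embed $S$ in $GL_D(\overline{\mathbb F}_p)$ with $D=O(1)$. By Larsen and Pink \cite[Theorem 0.2]{LP}, $U$ has normal subgroups $U_1\ge U_2\ge U_3$ such that $|U:U_1|=O(1)$, the quotient $U_1/U_2$ is a direct product of simple groups of Lie type in characteristic $p$, the quotient $U_2/U_3$ is an abelian $p'$-group, and $U_3$ is a $p$-group. By Lemma \ref{basic}(2), we may assume $U=U_1$.

If $U_3\ne1$, then $U$ lies in a proper parabolic subgroup by the Borel--Tits theorem, and \eqref{galois} applies. So let $U_3=1$. The centralizer of $U_2$ has index at most $D!$ in $U$, so we may also assume that $U_2$ is central.

If $U\ne U_2$, then $U_2$ centralizes an element of order $p$, and hence lies in a proper parabolic subgroup. As $U/U^\infty$ is a quotient of $U_2$, the bound \eqref{galois} applies again.

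Finally, let $U=U_2$ be an abelian $p'$-group. It is diagonalizable, so it meets each class of $S$ in at most $D!$ elements. Let $z$ be the number of semisimple classes of $G$. Then $|U|=O(z)$. By Steinberg's count of these classes, $z\ge q$ and $|S|\asymp z\,|S|_p^2$. Also $\chi(1)=O(|S|_p)$, because $\chi(1)\le|G:T|_{p'}$ for a maximal torus $T$ of smallest order \cite[Theorem 2.1]{Se}.

Nontrivial class sizes and character degrees of $S$ are at least $q^\delta$. So Theorem \ref{LT} gives $|\chi(u)|\le q^{-\delta}\chi(1)$ for $u\ne1$. By Lemma \ref{basic}(5),
\[\sh(\chi,\varphi^S)\le\frac{\chi(1)^2}{|S|}\bigl(1+|U|q^{-\delta}\bigr)=O(z^{-1}+q^{-\delta}).\]
In all cases the share is $O(q^{-\delta})$, and $|S|=q^{O(1)}$.
\end{proof}

The condition of Lemma \ref{suffices} is now verified. By the classification, this proves Proposition \ref{simple} for every nonabelian simple group, and with it Theorem \ref{main}.

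\end{document}
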